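\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\title[The sharp Coulomb threshold for ergodic operators]{The sharp Coulomb threshold for eigenvalues of perturbed ergodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

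\begin{document}

\begin{abstract}
We study the operators $H_\omega+V$ on $\ell^2(\N)$, where $H_\omega$ is an arbitrary bounded ergodic Schr\"odinger operator and $V(n)=O(1/n)$ is real. For every real energy $E$ we find the least value $\mathcal C(E)$ of $\limsup|nV(n)|$ for which $E$ can be an eigenvalue. For all but countably many $E$,
\[
\mathcal C(E)=\frac{\pi}{4}\lim_{y\downarrow0}\frac{y}{L(E+iy)},
\]
where $L$ is the Lyapunov exponent. Almost everywhere on the essential support of the absolutely continuous spectrum, this is one quarter of the reciprocal of the density of states. At the exceptional energies the formula acquires a factor, which is given by a variational problem and obeys the optimal bounds $2/\pi$ and $2\sqrt3/\pi$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $\Omega=[-M,M]^{\Z}$, let $(T\omega)_n=\omega_{n+1}$, and let $\PP$ be a $T$-invariant ergodic probability measure on $\Omega$. Every bounded ergodic potential, whether periodic, quasi-periodic, limit-periodic or random, is of this form. Put
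\[
(H_\omega u)_n=u_{n+1}+u_{n-1}+\omega_nu_n .
\]
For a real sequence $V$ and $E\in\R$, consider the equation
\begin{equation}\label{eq}
u_{n+1}+u_{n-1}+(\omega_n+V(n))u_n=Eu_n,\qquad n\geq1,
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
u_1\cos\beta-u_0\sin\beta=0.
\end{equation}
We say that $E$ is an eigenvalue of $H_\omega+V$ if \eqref{eq}--\eqref{bc} has a nonzero $\ell^2$ solution. We ask how small
\[
a(V):=\limsup_{n\to\infty}|nV(n)|
\]
can be when a prescribed $E$ is an eigenvalue. The perturbation may depend on $\omega$ and $E$.

Without a background potential, this question has a long history. In the continuum, von Neumann and Wigner \cite{vNW} produced a positive eigenvalue with a potential of order $1/x$, and Kato \cite{Kato} showed that $o(1/x)$ never suffices. Atkinson and Everitt \cite{AE} found the sharp coefficient $\frac\pi2\sqrt E$. On the lattice, write $E=2\cos\pi k$ with $0<k<1$. The sharp coefficient is $(\sin\pi k)/B$, where
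\begin{equation}\label{free}
B=\begin{cases}
2/\pi,& k\notin\mathbb Q,\\[2pt]
\frac{2}{q\sin(\pi/q)},& k=p/q\text{ in lowest terms, $q$ even},\\[4pt]
\frac1q\cot\frac{\pi}{2q},& k=p/q\text{ in lowest terms, $q$ odd}.
\end{cases}
\end{equation}
The first two cases are due to Liu \cite{Liu}, following Remling \cite{Remling}. Chu, Liu and Lyu \cite{CLL} recently completed the third case, and they proved that the threshold is always attained. For the sharp decay exponents on $\Z^2$, see Ganguly and Liu \cite{GL}.

For periodic backgrounds, $1/n$ is known to remain the critical scale inside the bands. Constructions and bounds can be found in \cite{KRS,JNW,LiuOng,LiuPer}. To our knowledge, the sharp coefficient has not been determined for any aperiodic ergodic operator with absolutely continuous spectrum, not even the subcritical almost Mathieu operator. The arguments just cited rely on a quasi-momentum and on bounded Bloch waves, and a general ergodic operator provides neither.

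We determine the threshold for every ergodic background and every energy. Let
\[
L(z)=\lim_{n\to\infty}\frac1n\EE\ln\|A_n\cdots A_1\|,\qquad
A_n=\begin{pmatrix}z-\omega_n&-1\\1&0\end{pmatrix},
\]
be the Lyapunov exponent, and define
\begin{equation}\label{D}
D(E)=\lim_{y\downarrow0}\frac{L(E+iy)}{\pi y}\in(0,\infty].
\end{equation}
This limit exists for every $E\in\R$; see Proposition \ref{ell}. We use the convention $1/\infty=0$.

\begin{theorem}\label{main}
For every $E\in\R$ there is a number $\mathcal C(E)\in[0,\infty)$ such that the following statements hold for $\PP$-almost every $\omega$.
\begin{enumerate}[(i)]
\item If $a(V)<\mathcal C(E)$, then \eqref{eq} has no nonzero $\ell^2$ solution.
\item For each boundary condition \eqref{bc}, some real $V$ with $a(V)=\mathcal C(E)$ makes $E$ an eigenvalue of $H_\omega+V$.
\end{enumerate}
For all but countably many $E\in\R$,
\begin{equation}\label{formula}
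\mathcal C(E)=\frac1{4D(E)}.
\end{equation}
\end{theorem}

The second theorem gives $\mathcal C(E)$ with no exceptions. Call $E$ \emph{elliptic} if $D(E)<\infty$. At such an energy, the unperturbed equation almost surely has a solution $\psi$, unique up to a unimodular factor, with
\[
\im(\psi_{n+1}\overline{\psi_n})=1,\qquad \frac1N\sum_{n=1}^N\psi_n^2\to0 .
\]
The angles $2\arg\psi_n$, weighted by $|\psi_n|^2$, have a limiting distribution $\nu_\omega$ on $\TT=\R/2\pi\Z$ (Proposition \ref{ell}). For a probability measure $\nu$ on $\TT$, define
\begin{equation}\label{B}
B(\nu)=\inf_{g\in C^1(\TT,\R)}\ \max_{x\in\TT}\int_{\TT}\bigl|\sin(x+\phi)+g'(x)\bigl(1-\cos(x+\phi)\bigr)\bigr|\,d\nu(\phi).
\end{equation}

\begin{theorem}\label{main2}
If $E$ is not elliptic, then $\mathcal C(E)=0$. If $E$ is elliptic, then $B(\nu_\omega)$ is almost surely constant and
\begin{equation}\label{formula2}
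\mathcal C(E)=\frac{1}{2\pi D(E)\,B(\nu_\omega)}.
\end{equation}
For every ergodic background and every $E\in\R$,
\begin{equation}\label{universal}
\frac1{2\pi D(E)}\leq\mathcal C(E)\leq\frac{\sqrt3}{2\pi D(E)}.
\end{equation}
The free Laplacian gives equality on the left at $E=0$ and on the right at $E=\pm1$.
\end{theorem}

Let $\mathcal N$ be the integrated density of states. The Thouless formula $L(z)=\int\ln|z-t|\,d\mathcal N(t)$, valid for all $z\in\CC$ (see \cite{CL}), gives
\[
L(E+iy)=L(E)+\int_0^y\!\int\frac{s}{(t-E)^2+s^2}\,d\mathcal N(t)\,ds .
\]
Thus $D(E)=\infty$ if $L(E)>0$. If $L(E)=0$ and $\mathcal N'(E)$ exists, then $D(E)=\mathcal N'(E)$ by Fatou's theorem on Poisson integrals. Recall that $\{L=0\}$ is an essential support of the absolutely continuous spectrum \cite{Simon}. We obtain the following.

\begin{corollary}\label{cor}
Kato's theorem, that no perturbation of size $o(1/n)$ makes $E$ an eigenvalue, holds almost surely if $E$ is elliptic and fails almost surely otherwise. For Lebesgue almost every $E$,
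\[
\mathcal C(E)=\begin{cases}\dfrac1{4\mathcal N'(E)}>0,&L(E)=0,\\[10pt]0,&L(E)>0.\end{cases}
\]
\end{corollary}

Since $1/(n\mathcal N'(E))$ is the mean level spacing of $H_\omega$ on $[1,n]$, the critical size of $V(n)$ is one quarter of a level spacing.

\begin{remark}\label{rem}
(a) For $\omega\equiv0$ the theorems reduce to \eqref{free} and to the attainment result of \cite{CLL}. The short computation is in Appendix \ref{app}. It also shows that the exceptional set in Theorem \ref{main} can be dense in the spectrum.

(b) At elliptic energies the null set of $\omega$ may depend on $E$. One null set serves all non-elliptic energies. For a continuous function sampled along a uniquely ergodic system, the non-elliptic statement holds at every phase; see Proposition \ref{nonell}.

(c) On $\ell^2(\Z)$, with $\limsup_{|n|\to\infty}|nV(n)|$ in place of $a(V)$, Theorem \ref{main} and \eqref{universal} hold unchanged. Indeed, the reflected process $(\omega_{-n})$ has the same Lyapunov exponent, and Lemma \ref{match} joins the two half-line solutions.
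\end{remark}

The proof has three main ingredients.

\medskip
\noindent\textbf{1. Only countably many energies are resonant.}
The constant in \eqref{formula} appears when $\nu_\omega$ is Lebesgue measure. In the free case this is the condition $k\notin\mathbb Q$. In general, if $\nu_\omega$ is not Lebesgue measure, then a power of the phase cocycle is a measurable coboundary. We show that two such energies cannot be close to each other and also have close transfer functions. Countability then follows from separability.

This step uses a square integrable invariant section. Its existence for almost every energy in $\{L=0\}$, and its relation to $\mathcal N'$, belong to Kotani theory \cite{DS,Kotani}; see also \cite{OP,AK,ALS}. Proposition \ref{ell} is a version of these facts at an individual energy. We include a proof because we also need a criterion for the case in which no such section exists.

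\medskip
\noindent\textbf{2. A corrector for the Pr\"ufer radius.}
Chu, Liu and Lyu \cite{CLL} observed that extra decay of the Pr\"ufer radius $R$ must be paid for by motion of the angle $x$. They used this through a partition of the orbit. We express the same trade-off by working with $\ln R^2-g(x)$. Each periodic $g$ gives a nonexistence bound, and a convexity argument shows that the best of these bounds is attained by a feedback potential. Formula \eqref{B} is analogous to the extremal norms of control theory \cite{Barabanov} and to the inf--max formula for Ma\~n\'e's critical value \cite{CIPP}.

\medskip
\noindent\textbf{3. A construction without Pr\"ufer angles.}
At a non-elliptic energy with $L(E)=0$, the unperturbed solutions may behave very irregularly. We cut the half-line into blocks on which a weighted Gram determinant has a fixed small size. Such partitions are used for canonical systems in \cite{LRW}. A second moment argument yields a definite gain on each block, however the blocks fit together. An extremal choice of the potential then turns this gain into a decaying solution.

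\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and $\CC_+$ for the open upper half-plane. Intervals of indices consist of integers. The symbol $\EE$ denotes integration with respect to $\PP$. Vectors are columns, $^{\top}$ is the transpose, and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

Section \ref{sec2} contains deterministic lemmas. Sections \ref{sec3} and \ref{sec4} describe the solutions at elliptic energies, and Section \ref{sec5} analyzes \eqref{B}. Nonexistence is proved in Section \ref{sec6}. Section \ref{sec7} constructs the critical potentials and completes both theorems.

\section{Basic Lemmas}\label{sec2}

Fix $\omega\in\Omega$ and $E\in\R$. A complex solution $\psi$ of \eqref{eq} with $V=0$ is called \emph{normalized} if the constant $\im(\psi_{n+1}\overline{\psi_n})$ equals $1$. Put
\[
\xi_n=(\im\psi_n,\re\psi_n)^{\top},\qquad\text{so that}\qquad\det(\xi_{n+1},\xi_n)=1 .
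\]
For a solution $u$ of \eqref{eq}, define the vector $\rho_n$ by
\[
u_{n-1}=\xi_{n-1}^{\top}\rho_n,\qquad u_n=\xi_n^{\top}\rho_n .
\]
The equation says that $\xi_n^{\top}(\rho_{n+1}-\rho_n)=0$ and $\xi_{n+1}^{\top}(\rho_{n+1}-\rho_n)=-V(n)u_n$. Hence
\begin{equation}\label{voc}
\rho_{n+1}=\bigl(\Id+V(n)J\xi_n\xi_n^{\top}\bigr)\rho_n .
\end{equation}
This matrix has determinant $1$, and its inverse is obtained by changing the sign of $V(n)$. Formula \eqref{voc} also holds for complex $u$ and $V$. It is the matrix form of the generalized Pr\"ufer transformation of \cite{KRS,LukicOng}.

Choosing another normalized solution replaces $\xi_n$ by $G\xi_n$ and $\rho_n$ by $(G^{\top})^{-1}\rho_n$, where $G\in SL(2,\R)$ is arbitrary. Rotations $G$ correspond to multiplying $\psi$ by a unimodular constant.

For a finite interval $I$ and weights $v_n>0$, define
\[
Q_v(I)=\sum_{n\in I}v_n\xi_n\xi_n^{\top},\qquad d_v(I)=\sqrt{\det Q_v(I)} .
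\]
We drop the subscript when $v\equiv1$. The number $d_v(I)$ does not depend on $\psi$, and it is positive if $I$ has at least two points. We will use Minkowski's inequality: $\sqrt{\det}$ is superadditive, and therefore monotone and concave, on positive semidefinite $2\times2$ matrices. Also,
\begin{equation}\label{amgm}
\sum_{n\in I}v_n|\psi_n|^2=\tr Q_v(I)\geq2d_v(I).
\end{equation}
The matrix $Q_v(I)$ is scalar if and only if $\sum_Iv_n\psi_n^2=0$. If $I$ has at least two points, there is a normalized solution with this property, unique up to a unimodular factor. We call it \emph{adapted} to $(I,v)$. It gives equality in \eqref{amgm}.

For $I=\{s,\dots,t\}$, let $P(V)\in SL(2,\R)$ be the matrix taking $\rho_s$ to $\rho_{t+1}$. Thus $P(0)=\Id$.

\begin{lemma}\label{block}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $Q=Q_v(I)$, and suppose that $d=d_v(I)\in(0,\delta]$.
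\begin{enumerate}[(a)]
\item If $|V|\leq v$ on $I$, every real solution satisfies $\sum_Iv_nu_n^2\leq3\rho_{t+1}^{\top}Q\rho_{t+1}$.
\item For all $r\in\R^2$, we have $|\det(r,P(v)^{-1}r)|\geq\frac12r^{\top}Qr$.
\item There is a real $V$ with $|V|\leq v$ on $I$ and $\tr P(V)\geq2+d^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements do not depend on $\psi$, so let $\psi$ be adapted. Then $Q=d\,\Id$ and $\sum_Iv_n|\xi_n|^2=2d$. By \eqref{voc}, $|\rho_n|\leq e^{2d}|\rho_{t+1}|$ on $I$. Hence $\sum_Iv_nu_n^2\leq2de^{4d}|\rho_{t+1}|^2$, which gives (a).

Put $S=\sum_IV(n)\xi_n\xi_n^{\top}$, and expand the product in \eqref{voc}. We have $\tr JS=0$ and $\tr(J\xi_l\xi_l^{\top}J\xi_j\xi_j^{\top})=-\det(\xi_j,\xi_l)^2$. The Cauchy--Binet formula gives $\det S=\sum_{j<l}V(j)V(l)\det(\xi_j,\xi_l)^2$. Therefore, for $|V|\leq v$,
\begin{equation}\label{expand}
P(V)=\Id+JS+O(d^2),\qquad\tr P(V)=2-\det S+O(d^3),
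\end{equation}
with absolute constants. In particular $P(v)^{-1}=\Id-dJ+O(d^2)$. Since $\det(r,Jr)=|r|^2$, this gives (b).

For (c), write $\xi_n=|\xi_n|(\cos\gamma_n,\sin\gamma_n)^{\top}$. Since $Q$ is scalar, $\sum_Iv_n|\xi_n|^2e^{2i\gamma_n}=0$. Thus both $V(n)=v_n\cos2\gamma_n$ and $V(n)=v_n\sin2\gamma_n$ give $\tr S=0$. For these two choices we have, respectively,
\[
S_{11}=\frac12\sum_Iv_n|\xi_n|^2\cos^22\gamma_n,\qquad
S_{12}=\frac12\sum_Iv_n|\xi_n|^2\sin^22\gamma_n .
\]
The two numbers add up to $d$. So one of the choices has $-\det S=S_{11}^2+S_{12}^2\geq d^2/4$, and (c) follows from \eqref{expand}.
\end{proof}

The next lemma allows us to ignore the boundary condition.

\begin{lemma}\label{match}
Let $u$ be a nonzero real solution of \eqref{eq}. For any $\beta$, one can change $V(1),V(2),V(3)$ so that some solution satisfying \eqref{bc} agrees with $u$ for $n\geq3$.
\end{lemma}

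\begin{proof}
The ratios $t_n\in\R\cup\{\infty\}$ of the values of a solution at $n+1$ and $n$ obey $t_n=E-\omega_n-V(n)-1/t_{n-1}$. If $t_{n-1}\neq0$, we can give $t_n$ any real value. If $t_{n-1}=0$, then $t_n=\infty$. So for any $t_0$ we can make $t_1\neq0$, then give $t_2$ any real value, and hence give $t_3$ any value in $\R\cup\{\infty\}$.
\end{proof}

\section{Preparations at Elliptic Energies}\label{sec3}

Fix $E\in\R$. Write $Q_\ell=Q(\{1,\dots,\ell\})$ and $d_\ell=\sqrt{\det Q_\ell}$. Then $d_\ell$ is a continuous function on $\Omega$, and $d_2=1$. Put
\[
d_*=\sup_{\ell\geq2}\frac{\EE d_\ell}{\ell}\in(0,\infty].
\]

\begin{proposition}\label{ell}
The limit \eqref{D} exists, and $\pi D(E)=d_*$. If it is finite, there is a measurable $m:\Omega\to\CC_+$ with the following properties. Let $\psi$ be the normalized solution with $\psi_0>0$ and $\psi_1/\psi_0=m(\omega)$, and put
\[
w_n=|\psi_n|^2,\qquad\phi_n=2\arg\psi_n\in\TT,\qquad\bar w=2\pi D(E).
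\]
Then almost surely $\psi_{n+1}/\psi_n=m(T^n\omega)$ for all $n\geq0$, and there is a probability measure $\nu_\omega$ on $\TT$ such that
\begin{equation}\label{nu}
\frac1N\sum_{n=1}^Nw_nf(\phi_n)\to\bar w\int f\,d\nu_\omega\quad\text{for all }f\in C(\TT),
\qquad\int e^{i\phi}\,d\nu_\omega=0 .
\end{equation}
In particular, $Q_N/N\to\frac{\bar w}2\Id$. Up to a unimodular factor, $\psi$ is the only normalized solution with $\frac1N\sum_1^N\psi_n^2\to0$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The lower bound.}
Let $z=E+iy$ with $0<y<1$, and let $\chi$ be the whole-line solution at energy $z$ which is square summable at $-\infty$. We use the standard facts \cite{Simon,CL} that $m_z(\omega)=\chi_1/\chi_0$ stays in a compact subset of $\CC_+$, that $\chi_{n+1}/\chi_n=m_z(T^n\omega)$, and that $L(z)=\EE\ln|m_z|$.

The quantity $j_n=\im(\chi_{n+1}\overline{\chi_n})=|\chi_n|^2\im m_z(T^n\omega)$ satisfies $j_n-j_{n-1}=y|\chi_n|^2$. Scale $\chi$ so that $j_0=1$. By stationarity,
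\[
2\ell L(z)=\EE\ln j_\ell=\EE\ln\Bigl(1+y\sum_{n=1}^\ell|\chi_n|^2\Bigr).
\]
The solution $\psi$ at energy $E$ which agrees with $\chi$ at $0$ and $1$ is normalized. For fixed $\ell\geq2$ and $n\leq\ell$, we have $|\chi_n-\psi_n|\leq C_\ell y(|\psi_1|+|\psi_2|)$. By \eqref{amgm}, $\sum_1^\ell|\chi_n|^2\geq2(1-C_\ell'y)d_\ell$. Since $d_\ell$ is bounded, we conclude that
\begin{equation}\label{lower}
\liminf_{y\downarrow0}\frac{L(E+iy)}y\geq d_* .
\end{equation}
If $d_*=\infty$, the proof is complete. From now on, assume that $d_*<\infty$.

\smallskip
\textbf{Step 2. An invariant section.}
On $\Omega\times\CC_+$, define
\[
\Phi(\omega,\zeta)=\Bigl(T\omega,E-\omega_1-\frac1\zeta\Bigr),\qquad
K(\zeta)=\frac1{\im\zeta}\begin{pmatrix}|\zeta|^2&\re\zeta\\\re\zeta&1\end{pmatrix}.
\]
The map $K$ is a bijection from $\CC_+$ onto the real positive definite matrices of determinant $1$, and $\tr K$ has compact sublevel sets. If $\psi$ is normalized and $\Psi=(\psi_{n+1},\psi_n)^{\top}$, then $K(\psi_{n+1}/\psi_n)=\re(\Psi\Psi^*)$. Hence $\Phi$ acts by $K\mapsto A_1KA_1^{\top}$.

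Let $\psi$ be adapted to $\{1,\dots,\ell\}$ with unit weights. Let $\sigma_\ell$ be the law of $(T^n\omega,\psi_{n+1}/\psi_n)$, where $n$ is uniform on $\{1,\dots,\ell-1\}$ and independent of $\omega$. Its first marginal is $\PP$, and
\[
\int\tr K\,d\sigma_\ell\leq\frac{4\EE d_\ell}{\ell-1}\leq8d_*,\qquad
\|\Phi_*\sigma_\ell-\sigma_\ell\|\leq\frac2{\ell-1}.
\]
So the measures $\sigma_\ell$ are tight. Any weak limit point $\sigma$ is $\Phi$-invariant, has first marginal $\PP$, and satisfies $\int\tr K\,d\sigma<\infty$.

Let $\bar K(\omega)$ be the conditional expectation of $K$ given $\omega$ under $\sigma$. Since $T$ is invertible, invariance gives $\bar K(T\omega)=A_1\bar K(\omega)A_1^{\top}$. By concavity, $\det\bar K\geq1$. Define $\tilde m$ by $K(\tilde m)=\bar K/\sqrt{\det\bar K}$. Then the graph of $\tilde m$ is $\Phi$-invariant, and $1/\im\tilde m\leq\tr\bar K$ is integrable.

\smallskip
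\textbf{Step 3. The choice of $m$.}
First define $\psi,w_n,\phi_n$ using $\tilde m$. Then $w_n=1/\im\tilde m(T^n\omega)$ and $\phi_{n+1}=\phi_n+2\arg\tilde m(T^n\omega)$. The map
\[
(\omega,\phi)\mapsto(T\omega,\phi+2\arg\tilde m(\omega))
\]
preserves $\PP\times d\phi$. Birkhoff's theorem, applied to the functions $e^{ij\phi}/\im\tilde m(\omega)$, shows that almost surely
\begin{equation}\label{moments}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nw_ne^{ij\phi_n}\quad\text{exists for every }j\in\Z .
\end{equation}
In particular, $Q_N/N$ converges.

The limit is positive definite. Indeed, if $u$ and $\tilde u$ are real unperturbed solutions with Wronskian $1$, then
\[
N-1\leq2\Bigl(\sum_1^Nu_n^2\Bigr)^{1/2}\Bigl(\sum_1^N\tilde u_n^2\Bigr)^{1/2},
\]
and the last sum is $O(N)$. So there is a normalized solution, unique up to a unimodular factor, for which $\lim Q_N/N$ is scalar, that is, $\frac1N\sum_1^N\psi_n^2\to0$.

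From now on let $\psi$ be this solution, with $\psi_0>0$, and put $m=\psi_1/\psi_0$. The function $m$ is measurable. The condition defining $\psi$ is invariant under shifts, so the graph of $m$ is $\Phi$-invariant and $w_n=1/\im m(T^n\omega)$. By the ergodic theorem for nonnegative functions and Fatou's lemma,
\begin{equation}\label{Ew}
\EE w_0=\lim_{N\to\infty}\frac{\tr Q_N}N=2\lim_{N\to\infty}\frac{d_N}N\leq2d_* .
\end{equation}
Thus the proof of \eqref{moments} applies to $m$ as well. This gives \eqref{nu} with $\EE w_0$ in place of $\bar w$.

\smallskip
\textbf{Step 4. The upper bound.}
Apply \eqref{voc} with $V\equiv-iy$, and let $P_n$ be the matrix taking $\rho_1$ to $\rho_{n+1}$. At $z=E+iy$ we have $A_n\cdots A_1=X_nP_nX_0^{-1}$, where $X_n\in SL(2,\R)$ has rows $\xi_{n+1}^{\top}$ and $\xi_n^{\top}$. Since $\|X_n\|^2\leq w_n+w_{n+1}$, the numbers $\EE\ln\|X_n^{\pm1}\|$ are bounded.

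The sequences $\psi_{n+\cdot}(\omega)$ and $\psi_\cdot(T^n\omega)$ differ by a unimodular factor, which conjugates the matrices in \eqref{voc} by a rotation. So $\EE\ln\|P_n\|$ is subadditive, and
\[
\ell L(E+iy)\leq\EE\ln\|P_\ell\| .
\]
Now $0\leq y^{-1}\ln\|P_\ell\|\leq\sum_1^\ell w_n$, and $\limsup_{y\downarrow0}y^{-1}\ln\|P_\ell\|\leq\|Q_\ell\|$. Therefore
\[
\limsup_{y\downarrow0}\frac{L(E+iy)}y\leq\frac{\EE\|Q_\ell\|}\ell\longrightarrow\frac{\EE w_0}2\qquad(\ell\to\infty).
\]
The last limit holds because $\|Q_\ell\|/\ell$ is dominated by the uniformly integrable sequence $\frac1\ell\sum_1^\ell w_n$. Together with \eqref{lower} and \eqref{Ew}, this proves that $\pi D(E)=d_*=\frac12\EE w_0$.
\end{proof}

\section{Distribution of Pr\"ufer Angles}\label{sec4}

Let $E$ be elliptic. Since $\phi_{n+k}(\omega)=\phi_n(\omega)+\phi_k(T^n\omega)$, the measure $\nu_\omega$ is the rotation of $\nu_{T^n\omega}$ by $\phi_n(\omega)$. So its Fourier coefficients $c_j(\omega)=\int e^{ij\phi}\,d\nu_\omega$ satisfy
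\begin{equation}\label{cob}
c_j(\omega)=e^{ij\phi_n(\omega)}c_j(T^n\omega),
\end{equation}
and $|c_j|$ is almost surely constant. Likewise, $B(\nu_\omega)$ is almost surely constant, because $B$ is rotation invariant and weakly upper semicontinuous.

We call $E$ \emph{resonant} if $|c_j|\neq0$ for some $j\geq1$. Otherwise $\nu_\omega$ is almost surely the normalized Lebesgue measure.

\begin{theorem}\label{countable}
The set of resonant energies is at most countable.
\end{theorem}

\begin{proof}
Suppose that, for some $j\geq1$, there are uncountably many elliptic $E$ with $|c_j|\neq0$. For each of them let $m_E$ be as in Proposition \ref{ell}, and put $F_E=c_j/|c_j|$.

The space $L^0$ of measurable functions $\Omega\to\CC$, with convergence in probability, is a separable metric space. So the uncountable set of triples $(E,m_E,F_E)$ in $\R\times L^0\times L^0$ contains one of its accumulation points. We obtain $E_k\to E$, with $E_k\neq E$, such that $m_{E_k}\to m_E$ and $F_{E_k}\to F_E$ in probability. After passing to a subsequence, the convergence is almost sure, and $E-E_k$ has a fixed sign $\pm$.

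Let $\psi,\xi_n,\phi_n,\bar w$ refer to $E$, and let $\psi^{(k)},\phi_n^{(k)}$ refer to $E_k$. Put
\[
t=\frac{\pi}{j\bar w},\qquad n_k=\Bigl\lfloor\frac t{|E-E_k|}\Bigr\rfloor .
\]
We claim that, almost surely, the ordered products satisfy
\begin{equation}\label{product}
\prod_{n=1}^{n_k-1}\bigl(\Id+(E-E_k)J\xi_n\xi_n^{\top}\bigr)\longrightarrow\exp\Bigl(\pm\frac{t\bar w}2J\Bigr).
\end{equation}
To see this, fix $p$ and cut the range of $n$ into $p$ intervals of length $n_k/p+O(1)$. Recall that $Q_N/N\to\frac{\bar w}2\Id$. On each interval, the sum of the matrices $(E-E_k)J\xi_n\xi_n^{\top}$ therefore tends to $\pm\frac{t\bar w}{2p}J$, and the sum of their norms tends to $t\bar w/p$. So the product over each interval is
\[
\Id\pm\frac{t\bar w}{2p}J+O(p^{-2})+o(1).
\]
Multiplying, and letting first $k\to\infty$ and then $p\to\infty$, proves \eqref{product}.

The sequence $\psi^{(k)}$ solves \eqref{eq} at energy $E$ with $V\equiv E-E_k$. Let $\rho_n^{(k)}\in\CC^2$ be its coefficient vectors. With $\mathbf e=(i,1)^{\top}$, we have $\psi_n=\xi_n^{\top}\mathbf e$ and $J\mathbf e=i\mathbf e$. Since $m_{E_k}\to m_E$, we have $\rho_1^{(k)}\to\mathbf e$. By \eqref{product}, $\rho_{n_k}^{(k)}\to e^{\pm it\bar w/2}\mathbf e$. As $|\xi_n|=|\psi_n|$, it follows that $\psi^{(k)}_{n_k}/\psi_{n_k}\to e^{\pm it\bar w/2}$. Hence, almost surely,
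\[
\exp\bigl(ij(\phi_{n_k}^{(k)}-\phi_{n_k})\bigr)\longrightarrow e^{\pm ijt\bar w}=-1 .
\]
By \eqref{cob}, the left side equals $G_k(\omega)/G_k(T^{n_k}\omega)$, where $G_k=F_{E_k}/F_E$. Since $G_k\to1$ in probability and $T$ preserves $\PP$, this ratio tends to $1$ in probability. This is a contradiction.
\end{proof}

\section{The Averaged Problem}\label{sec5}

Throughout this section, $\nu$ is a probability measure on $\TT$ with $\int e^{i\phi}\,d\nu=0$. For $x,\lambda\in\R$, put
\[
\Theta(\theta,\lambda)=\sin\theta+\lambda(1-\cos\theta),\qquad
h(x,\lambda)=\int|\Theta(x+\phi,\lambda)|\,d\nu(\phi).
\]
Thus $B(\nu)=\inf_g\max_xh(x,g'(x))$. The function $h$ is continuous, $2\pi$-periodic in $x$, and convex in $\lambda$. Since $\int\Theta(x+\phi,\lambda)\,d\nu=\lambda$,
\begin{equation}\label{coercive}
h(x,\lambda)\geq|\lambda| .
\end{equation}

\begin{lemma}\label{Bbounds}
We have $1/\sqrt3\leq B(\nu)\leq1$. If $\nu$ is the normalized Lebesgue measure, then $B(\nu)=2/\pi$.
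\end{lemma}

\begin{proof}
The choice $g=0$ gives $B(\nu)\leq1$. For Lebesgue measure, $h(x,0)=2/\pi$ for all $x$. Since every $g\in C^1(\TT,\R)$ has a critical point, $B(\nu)=2/\pi$ in that case.

For the lower bound, fix $g$. For real $x_1,x_2,x_3$, put $s_{ij}=\sin\frac{x_j-x_i}2$ and $\Pi=s_{12}s_{23}s_{31}$. Choose the three points to maximize
\[
\ln|\Pi|+g(x_1)+g(x_2)+g(x_3).
\]
Then $\Pi\neq0$, and
\[
g'(x_i)=\frac12\sum_{j\neq i}\cot\frac{x_j-x_i}2 .
\]
Let $l_i=\sin\frac{x_i+\phi}2$. The addition formula gives $l_j/s_{ij}=\cos\frac{x_i+\phi}2+l_i\cot\frac{x_j-x_i}2$. Therefore
\[
\Theta_i:=\Theta(x_i+\phi,g'(x_i))=2l_i\Bigl(\cos\frac{x_i+\phi}2+g'(x_i)l_i\Bigr)=\sum_{j\neq i}\frac{l_il_j}{s_{ij}} .
\]
The numbers $t_1=s_{23}l_1$, $t_2=s_{31}l_2$ and $t_3=s_{12}l_3$ have sum zero. Hence
\[
\Pi\,\Theta_1=t_1(t_2-t_3)=t_3^2-t_2^2,
\]
and the same holds after cyclic permutations. The moduli of the $t_i$ are $a$, $b$ and $a+b$ for some $0\leq a\leq b$. So
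\[
|\Pi|\sum_i|\Theta_i|=2\bigl((a+b)^2-a^2\bigr)\geq a^2+b^2+(a+b)^2=\sum_it_i^2 .
\]
Integrating, and using $\int l_i^2\,d\nu=\frac12$, we get
\[
\sum_ih(x_i,g'(x_i))\geq\frac{s_{12}^2+s_{23}^2+s_{31}^2}{2|\Pi|}\geq\frac32|\Pi|^{-1/3}.
\]
The numbers $|s_{ij}|$ are the sines of the angles of the triangle with vertices $e^{ix_1},e^{ix_2},e^{ix_3}$, so $|\Pi|\leq(\sqrt3/2)^3$. The sum on the left is thus at least $\sqrt3$, and one of its three terms is at least $1/\sqrt3$.
\end{proof}

The next lemma is dual to \eqref{B}. Its function $g$ lives on $\R$ and need not be periodic.

\begin{lemma}\label{dual}
For every $b<B(\nu)$ there is $g\in C^1(\R)$ such that $g\leq0$, the derivative $g'$ is bounded and uniformly continuous, and
\[
h(x,g'(x))\geq b\qquad\text{for all }x\in\R .
\]
\end{lemma}

\begin{proof}
It suffices to construct $g'$ with a primitive that is bounded above. Note that $b<1$.

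\textbf{Case a.} Suppose that $\min_\lambda h(x_0,\lambda)>b$ for some $x_0$. Then $h\geq b$ on $[x_0-\eta,x_0+\eta]\times[-1,1]$ for some $\eta>0$. Let $g'=1$ to the left of $x_0-\eta$, let $g'=-1$ to the right of $x_0+\eta$, and interpolate linearly. By \eqref{coercive}, this choice works.

\textbf{Case b.} Suppose that $\min_\lambda h(x,\lambda)\leq b$ for every $x$. Fix $b'\in(b,B(\nu))$. The set $\{\lambda:h(x,\lambda)\leq b'\}$ is an interval $[\lambda_-(x),\lambda_+(x)]\subset[-1,1]$. By convexity, $h<b'$ in its nonempty interior, and $h>b'$ outside it. Hence $\lambda_\pm$ are continuous periodic functions.

If $\int_\TT\lambda_-\leq0\leq\int_\TT\lambda_+$, then some convex combination of $\lambda_-$ and $\lambda_+$ has mean zero. Its primitive is periodic and gives $B(\nu)\leq b'$, which is false. So one of the following definitions applies:
\[
g'(x)=\begin{cases}
\lambda_+(x)+2\min\{1,\max\{-x,0\}\},&\text{if }\int_\TT\lambda_+<0,\\[2pt]
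\lambda_-(x)-2\min\{1,\max\{x,0\}\},&\text{if }\int_\TT\lambda_->0.
\end{cases}
\]
In both cases $g'(x)\notin(\lambda_-(x),\lambda_+(x))$, so $h(x,g'(x))\geq b'$. Also $g(x)\to-\infty$ as $x\to\pm\infty$.
\end{proof}

\section{The Sharp Bound in the Elliptic Case}\label{sec6}

Fix an elliptic $E$ and an $\omega$ for which \eqref{nu} holds, and write $\nu=\nu_\omega$. We use nothing about $\omega$ beyond \eqref{nu}. That relation implies
\begin{equation}\label{small}
w_n=o(n),\qquad\sum_{n=N}^{2N-1}\frac{w_n}n=O(1).
\end{equation}

\begin{lemma}\label{average}
Let $G:\R\times\TT\to\R$ be bounded and uniformly continuous, let $\bar G(x)=\int G(x,\phi)\,d\nu(\phi)$, and let $c>0$. Then
\[
\sum_{n=N}^{2N-1}\frac{w_nG(x_n,\phi_n)-\bar w\,\bar G(x_n)}n\longrightarrow0\qquad(N\to\infty),
\]
uniformly over real sequences with $|x_{n+1}-x_n|\leq cw_n/n$ on $[N,2N)$.
\end{lemma}

\begin{proof}
The functions $G(x,\cdot)$ form a precompact subset of $C(\TT)$. So \eqref{nu} gives
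\begin{equation}\label{unif}
\sup_{x\in\R}\Bigl|\sum_{n=1}^N\bigl(w_nG(x,\phi_n)-\bar w\,\bar G(x)\bigr)\Bigr|=o(N).
\end{equation}
Fix $p$, and cut $[N,2N)$ into $p$ intervals of length $N/p+O(1)$. On each of them $\sum w_n=\bar wN/p+o(N)$, so $x_n$ varies by at most $2c\bar w/p$ when $N$ is large.

On each interval, replace $x_n$ and $1/n$ by their values at the left endpoint. This changes the whole sum by $O(\epsilon(2c\bar w/p)+1/p)$, where $\epsilon$ is the modulus of continuity of $G$. The new sum is $o(1)$ by \eqref{unif}. Finally let $p\to\infty$.
\end{proof}

Let $u$ be a nonzero real solution of \eqref{eq}. Identify $\rho_n\in\R^2$ with a complex number. Then $u_n=\im(\rho_n\psi_n)$, and \eqref{voc} reads $\rho_{n+1}=\rho_n-V(n)u_n\overline{\psi_n}$. Define
\[
R_n=|\rho_n|,\qquad x_n=2\arg\rho_n\in\R,\qquad\theta_n=x_n+\phi_n .
\]
Here any branch of the argument may be taken at an initial index. After that, we use the principal argument of $\rho_{n+1}/\rho_n$. We have
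\begin{equation}\label{pruefer}
\begin{gathered}
\frac{\rho_{n+1}}{\rho_n}=1-\frac{V(n)w_n}2\bigl(\sin\theta_n-i(1-\cos\theta_n)\bigr),\\
u_n^2=\frac12R_n^2w_n(1-\cos\theta_n).
\end{gathered}
\end{equation}

\begin{lemma}\label{dyadic}
Let $a>0$, and let $g\in C^1(\R)$ have a bounded and uniformly continuous derivative. Put $Y_n=\ln R_n^2-g(x_n)$. If $|V(n)|\leq a/n$ on $[N,2N)$, then
\begin{equation}\label{Y}
Y_{2N}-Y_N\geq-a\bar w\sum_{n=N}^{2N-1}\frac{h(x_n,g'(x_n))}n+o(1).
\end{equation}
The two sides agree up to $o(1)$ for the feedback potential
\begin{equation}\label{feedback}
V(n)=\frac an\sgn\Theta(\theta_n,g'(x_n)).
\end{equation}
Moreover, for large $N$,
\begin{equation}\label{mass}
C^{-1}NR_N^2\leq\sum_{n=N}^{2N-1}u_n^2\leq CNR_N^2 .
\end{equation}
All these estimates are uniform in $V$, $u$ and the initial branch of the argument.
\end{lemma}

\begin{proof}
By \eqref{small}, $V(n)w_n\to0$. Taking logarithms in \eqref{pruefer} gives
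\begin{align*}
\ln R_{n+1}^2-\ln R_n^2&=-V(n)w_n\sin\theta_n+o(w_n/n),\\
x_{n+1}-x_n&=V(n)w_n(1-\cos\theta_n)+o(w_n/n).
\end{align*}
Since $g'$ is bounded and uniformly continuous,
\[
Y_{n+1}-Y_n=-V(n)w_n\Theta(\theta_n,g'(x_n))+o(w_n/n).
\]
By \eqref{small}, the errors add up to $o(1)$ over $[N,2N)$. Lemma \ref{average} with $G(x,\phi)=|\Theta(x+\phi,g'(x))|$ now gives \eqref{Y} and the statement about \eqref{feedback}.

The first of the displayed equations also shows that $|\ln(R_n/R_N)|$ is bounded on $[N,2N)$. Lemma \ref{average} with $G=1-\cos(x+\phi)$, for which $\bar G=1$, gives
\[
\sum_{n=N}^{2N-1}\frac{w_n(1-\cos\theta_n)}n\longrightarrow\bar w\ln2 .
\]
Together with \eqref{pruefer}, these two facts prove \eqref{mass}.
\end{proof}

\begin{proposition}\label{nonexist}
If $a(V)<1/(\bar wB(\nu))$, then \eqref{eq} has no nonzero $\ell^2$ solution.
\end{proposition}

\begin{proof}
It is enough to consider real solutions. Choose $a>a(V)$ and $g\in C^1(\TT,\R)$ such that
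\[
\gamma:=a\bar w\max_xh(x,g'(x))<1 .
\]
By \eqref{Y}, $Y_{2N}-Y_N\geq-\gamma\ln2+o(1)$. Since $g$ is bounded, $2^jR_{2^j}^2\to\infty$. By \eqref{mass}, $u\notin\ell^2$.
\end{proof}

\section{Critical Potentials}\label{sec7}

We treat elliptic energies first and keep the setting of Section \ref{sec6}. As in \cite{CLL}, the coefficient is lowered to its critical value along a sequence of long blocks.

\begin{proposition}\label{exist}
There is a real $V$ with $a(V)=1/(\bar wB(\nu))$ for which \eqref{eq} has a nonzero real $\ell^2$ solution.
\end{proposition}

\begin{proof}
Put $a_k=1/(\bar wB(\nu))+1/k$. Choose $b_k<B(\nu)$ such that $a_k\bar wb_k=1+2\varepsilon_k$ with $\varepsilon_k>0$. Let $g_k$ be given by Lemma \ref{dual} for $b_k$. To \emph{run rule $k$ from $2^i$} means to choose the branch with $x_{2^i}\in[0,4\pi)$, and then to define $V$ recursively by \eqref{feedback} with $a=a_k$ and $g=g_k$.

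By Lemma \ref{dyadic}, there is $i_k$ such that rule $k$ decreases $Y$ by at least $(1+\varepsilon_k)\ln2$ on each interval $[2^j,2^{j+1})$ with $j\geq i_k$. Put $Z_j=2^jR_{2^j}^2$. The function $g_k$ is nonpositive, and it is bounded on $[0,4\pi]$. So running rule $k$ from $2^i$, where $i\geq i_k$, gives
\begin{equation}\label{tail}
Z_j\leq C_k2^{-\varepsilon_k(j-i)}Z_i\quad(j\geq i),\qquad\sum_{j\geq i}Z_j\leq C_k'Z_i .
\end{equation}
The constants do not depend on $i$ or on $\rho_{2^i}$.

Take $V=0$ before $2^{i_1}$, choose any nonzero real solution, and run rule $1$ from $2^{i_1}$. Once rule $k$ has been started, follow it until a later index $2^i$ with $i\geq i_{k+1}$ and $C_{k+1}'Z_i\leq2^{-k}$. Such an index exists by \eqref{tail}. Then run rule $k+1$ from $2^i$.

The resulting solution has $\sum_jZ_j<\infty$. By \eqref{mass} with $a=a_1$, it belongs to $\ell^2$. Clearly $a(V)\leq1/(\bar wB(\nu))$, and Proposition \ref{nonexist} forces equality.
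\end{proof}

For non-elliptic energies we need a deterministic lemma. Let $\delta$ be the constant of Lemma \ref{block}.

\begin{lemma}\label{decay}
Fix $\omega\in\Omega$, $E\in\R$, weights $v_n>0$, and $\delta'>0$. Suppose that consecutive finite intervals $I_1,I_2,\dots$ partition $\N$, and that $\delta'\leq d_v(I_k)\leq\delta$ for all $k$. Put $\kappa=\ln(1+\delta'^2/16)$. Then there are a real $V$ with $|V|\leq v$ and a nonzero real solution $u$ of \eqref{eq} such that
\begin{equation}\label{expdecay}
\sum_{n\in I_k}v_nu_n^2\leq6e^{-\kappa(k-1)},\qquad k\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix one normalized solution. Let $r_k$ denote the value of $\rho_n$ at the first point of $I_k$. We first prove the following claim. For every $k$ and every nonzero $r\in\R^2$, there is a $V$ on $I_1\cup\dots\cup I_k$, with $|V|\leq v$, such that the solution with $r_{k+1}=r$ satisfies
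\begin{equation}\label{backward}
|r_1|^2\geq\tfrac12e^{\kappa(k-1)}\,r^{\top}Q_v(I_k)r .
\end{equation}

Choose $V$ by independent fair coin tosses, one for each block. On $I_k$, take $V=0$ or $V=v$. On $I_j$ with $j<k$, take $V=0$ or the potential of Lemma \ref{block}(c). Denote the matrix of the latter by $P_j$, so that $\tr P_j\geq2e^\kappa$.

Let $\Sigma_j$ be the average of $r_jr_j^{\top}$ over the tosses. By Lemma \ref{block}(b), applied on $I_k$,
\[
\sqrt{\det\Sigma_k}=\tfrac12|\det(r,P(v)^{-1}r)|\geq\tfrac14r^{\top}Q_v(I_k)r>0 .
\]
For $j<k$, independence gives
\[
\Sigma_j=\tfrac12\bigl(\Sigma_{j+1}+P_j^{-1}\Sigma_{j+1}(P_j^{-1})^{\top}\bigr).
\]
The matrix $U=\Sigma_{j+1}^{-1/2}P_j^{-1}\Sigma_{j+1}^{1/2}$ has determinant $1$ and trace $\tr P_j$. Hence
\begin{align*}
\frac{\det\Sigma_j}{\det\Sigma_{j+1}}&=\frac{\det(\Id+UU^{\top})}4=\frac{2+\tr UU^{\top}}4\\
&\geq\frac{2+\tr U^2}4=\frac{(\tr U)^2}4\geq e^{2\kappa}.
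\end{align*}
The average of $|r_1|^2$ is $\tr\Sigma_1\geq2\sqrt{\det\Sigma_1}$. So some outcome of the tosses satisfies \eqref{backward}, and the claim is proved.

Now fix $k^*$ and a nonzero value of $r_{k^*+1}$. Among all $V$ on the first $k^*$ blocks with $|V|\leq v$, choose one that maximizes $|r_1|$. Rescale the solution so that $|r_1|=1$. For $k\leq k^*$, no change of $V$ on the first $k$ blocks can increase $|r_1|$. So the claim, with $r=r_{k+1}$, gives
\[
r_{k+1}^{\top}Q_v(I_k)r_{k+1}\leq2e^{-\kappa(k-1)} .
\]
By Lemma \ref{block}(a), \eqref{expdecay} holds for all $k\leq k^*$. Finally, let $k^*\to\infty$ along a subsequence for which the unit vector $r_1$ and each value $V(n)$ converge.
\end{proof}

Call $\omega$ \emph{generic} if $\frac1N\sum_{n=1}^Nf(T^n\omega)\to\EE f$ for every $f\in C(\Omega)$. Almost every $\omega$ is generic.

\begin{proposition}\label{nonell}
Let $\omega$ be generic, and let $D(E)=\infty$. Then there is a real $V$ with $a(V)=0$ for which \eqref{eq} has a nonzero real $\ell^2$ solution.
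\end{proposition}

\begin{proof}
For an interval $I$, we have $Q(I)\geq\frac1\ell\sum Q(I')$, where $I'$ runs over the subintervals of length $\ell$. By Minkowski's inequality, $d(I)\geq\frac1\ell\sum d(I')$. Here $d(\{n+1,\dots,n+\ell\})=d_\ell(T^n\omega)$. Since $\omega$ is generic, for $0<s<t$ we get
\[
\liminf_{N\to\infty}\frac{d([sN,tN))}N\geq(t-s)\sup_\ell\frac{\EE d_\ell}\ell=\infty ,
\]
where the last equality is Proposition \ref{ell}.

By a diagonal argument, there are nondecreasing integers $p_j\to\infty$, with $p_j\leq j$, that have the following property for all $j\geq j_0$. The interval $[2^j,2^{j+1})$ splits into $p_j$ intervals, which we call \emph{pieces}, each satisfying $d\geq p_j2^j$. Define
\[
v_n=\frac1{p_j2^j}\qquad\text{for }2^j\leq n<2^{j+1},\ j\geq j_0,
\]
and put $v_n=v_{2^{j_0}}$ for smaller $n$. Take $j_0$ so large that $v_1\leq\delta$. Then $v$ is nonincreasing, $nv_n\to0$, and each piece has $d_v\geq1$.

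Let $\Lambda=2+(|E|+M)^2$. The equation $\xi_{t+1}=(E-\omega_t)\xi_t-\xi_{t-1}$ gives
\[
\xi_{t+1}\xi_{t+1}^{\top}\leq(\Lambda-1)(\xi_t\xi_t^{\top}+\xi_{t-1}\xi_{t-1}^{\top}).
\]
So adding one point on the right of an interval with at least two points multiplies $d_v$ by at most $\Lambda$. A two-point interval has $d_v\leq v_1\leq\delta$.

Put $\delta'=\delta/\Lambda$. Starting from $1$, define $I_1,I_2,\dots$ successively as the shortest intervals with $d_v\geq\delta'$. They are finite, since there are infinitely many pieces. By the previous paragraph, $d_v(I_k)\leq\delta$. Let $V$ and $u$ be given by Lemma \ref{decay}. Then $a(V)=0$.

Since $\delta<1$, no $I_k$ contains a whole piece. So every piece contains the first point of some $I_k$. If $I_k$ meets $[2^j,2^{j+1})$ with $j>j_0$, it follows that $k\geq p_{j_0}+\dots+p_{j-1}$. As $p_j\to\infty$, this gives $j=o(k)$. Since $1/v_n\leq j2^j$ on $[2^j,2^{j+1})$, we have $\max_{I_k}1/v_n=e^{o(k)}$. By \eqref{expdecay}, $u\in\ell^2$.
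\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{main2}}]
If $D(E)=\infty$, put $\mathcal C(E)=0$. Then (i) is empty, and (ii) follows from Proposition \ref{nonell} and Lemma \ref{match}. Both \eqref{formula} and \eqref{universal} hold at such energies.

If $D(E)<\infty$, define $\mathcal C(E)$ by \eqref{formula2}. By Section \ref{sec4}, this number is almost surely independent of $\omega$. Since $\bar w=2\pi D(E)$, statement (i) is Proposition \ref{nonexist}, and (ii) follows from Proposition \ref{exist} and Lemma \ref{match}. Lemma \ref{Bbounds} gives \eqref{universal}. It also gives \eqref{formula} unless $E$ is resonant, and the resonant energies are at most countable by Theorem \ref{countable}. The cases of equality in \eqref{universal} are verified in Appendix \ref{app}.
\end{proof}

\appendix
\section{The Free Laplacian}\label{app}

Let $\omega\equiv0$ and $E=2\cos\pi k$ with $0<k<1$. Then $\psi_n=e^{i\pi kn}/\sqrt{\sin\pi k}$, so $2\pi D(E)=1/\sin\pi k$ and $\mathcal C(E)=(\sin\pi k)/B(\nu)$. For irrational $k$, the measure $\nu$ is Lebesgue measure. For $k=p/q$ in lowest terms, it is uniform on the $q$ points $2\pi j/q$. We derive the rational cases of \eqref{free} from \eqref{B}.

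If $x\in\{0,\pi/q\}$, the distribution of $x+\phi$ is symmetric about $0$. Then $h(x,\cdot)$ is even and convex, so $B(\nu)\geq h(x,0)$.

Let $q$ be even. For $0\leq x\leq2\pi/q$, which is a full period of $h$, we have
\[
h(x,0)=\frac{2\cos(x-\pi/q)}{q\sin(\pi/q)} .
\]
The maximum is at $x=\pi/q$. So $g=0$ is optimal, and $B(\nu)=\frac2{q\sin(\pi/q)}$.

Let $q$ be odd. Then $B(\nu)\geq h(0,0)=\frac1q\cot\frac\pi{2q}$. Given $x$, write the $q$ values of $x+\phi$ in $[0,2\pi)$ as
\[
\theta_j=\pi+\tau+\frac{2\pi j}q,\qquad|j|\leq\frac{q-1}2,\qquad\tau=\tau(x)\in\Bigl[-\frac\pi q,\frac\pi q\Bigr).
\]
Take $\lambda(x)=\tan\frac\tau2$. Up to a constant factor, this is the coefficient in the trigonometric identity of \cite{CLL}. Then
\[
\Theta(\theta,\lambda)\cos\frac\tau2=2\sin\frac\theta2\cos\frac{\theta-\tau}2=\sin\Bigl(\theta-\frac\tau2\Bigr)+\sin\frac\tau2 .
\]
At $\theta=\theta_j$, this is nonnegative for $j<0$, zero for $j=0$, and nonpositive for $j>0$. Pairing $j$ with $-j$ gives
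\[
h(x,\lambda(x))=\frac2q\sum_{j=1}^{(q-1)/2}\sin\frac{2\pi j}q=\frac1q\cot\frac\pi{2q}\qquad\text{for all }x .
\]
The function $\lambda$ is bounded, periodic and of mean zero, so its mollifications are admissible choices of $g'$. Since $h$ is convex in $\lambda$ and uniformly continuous in $x$ for bounded $\lambda$, mollifying raises the maximum by an arbitrarily small amount. Hence $B(\nu)=\frac1q\cot\frac\pi{2q}$.

In particular, $B(\nu)=1$ for $q=2$, that is, $E=0$. Also $B(\nu)=1/\sqrt3$ for $q=3$, that is, $E=\pm1$.

\end{document}
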